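\documentclass[10pt]{amsart}

\usepackage{amsmath, amsthm, amssymb}
\usepackage[mathscr]{eucal}
\usepackage{geometry}
\usepackage[colorlinks=true, linkcolor=blue, citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{state}{Theorem}
\renewcommand{\thestate}{\Alph{state}}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}

\theoremstyle{remark}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{ex}[thm]{Example}

\numberwithin{equation}{section}

\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\Exp}{Exp}
\newcommand{\K}{\mathbb{K}}
\newcommand{\cP}{\mathscr{P}}
\newcommand{\Pas}{\mathscr{P}_{\rm as}^{+}}
\newcommand{\cH}{\mathscr{H}}
\newcommand{\cT}{\mathscr{T}}
\newcommand{\cX}{\mathscr{X}}
\newcommand{\cY}{\mathscr{Y}}
\newcommand{\Xb}{\mathbf{X}}
\newcommand{\Atq}{\mathbb{A}_{t,q}}
\newcommand{\tY}{\widetilde{Y}}

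\title[The standard representation of the stable limit DAHA]{A short construction of the standard representation of the stable limit DAHA}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Ion and Wu that the limit Cherednik operators exist and define a representation of the stable limit DAHA on almost symmetric functions. The proof rests on one exact formula: on a fixed almost symmetric function, the Cherednik operator of rank $n$ is an affine function of $t^n$ whose coefficients do not depend on $n$. The limit is the constant term, and taking constant terms respects products. As an application, we derive the action of the double Dyck path algebra from identities in finite rank.
\end{abstract}

\maketitle

\section{Introduction}

Many objects in Macdonald theory stabilize as the number of variables grows. One would like an algebra that governs them in the limit, as the double affine Hecke algebra (DAHA) of type ${\rm GL}_n$ does in rank $n$. The spaces of polynomials on which these algebras act form an inverse system, so one can ask for the limit of each generator separately. For polynomials in $x_1^{-1},\dots,x_n^{-1}$, Knop \cite{Kn} showed that the Cherednik operators commute with the maps that remove the last variable. For polynomials in $x_1,\dots,x_n$ this fails. Ion and Wu \cite{IW1} found that limit operators exist nevertheless, once inverse limits are combined with $t$-adic limits of scalars. They act on the space $\Pas$ of almost symmetric functions, those symmetric in all but finitely many variables.

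The relations among these operators are recorded by the \emph{$^+$stable limit DAHA} $\cH^+$. This is the algebra over $\K=\mathbb{Q}(t,q)$ with generators $T_i$, $X_i$, $Y_i$, $i\geq 1$, and relations
\begin{subequations}\label{eq: rel}
\begin{gather}
(T_i-1)(T_i+t)=0,\qquad T_iT_{i+1}T_i=T_{i+1}T_iT_{i+1},\qquad T_iT_j=T_jT_i\quad (|i-j|>1),\label{eq: relT}\\
tT_i^{-1}X_iT_i^{-1}=X_{i+1},\qquad X_iX_j=X_jX_i,\qquad T_iX_j=X_jT_i\quad (j\neq i,i+1),\label{eq: relX}\\
t^{-1}T_iY_iT_i=Y_{i+1},\qquad Y_iY_j=Y_jY_i,\qquad T_iY_j=Y_jT_i\quad (j\neq i,i+1),\label{eq: relY}\\
Y_1T_1X_1=X_2Y_1T_1.\label{eq: relXY}
\end{gather}
\end{subequations}
Write $\cT_i$ and $\cX_i$ for the Demazure--Lusztig and multiplication operators on $\Pas$, and $\Pi_n$ for restriction to $n$ variables. Let $Y_i^{(n)}$ be the Cherednik operators of rank $n$, and $\tY_i^{(n)}$ the deformed Cherednik operators through which Ion and Wu define their limit. Our purpose is to give a simpler proof of the main theorem of \cite{IW1}, which we obtain in the following form (Theorem \ref{thm: main}).

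\begin{state}\label{state: A}
For $i\geq 1$ and $F\in\Pas$, the sequences $\tY_i^{(n)}\Pi_nF$ and $Y_i^{(n)}\Pi_nF$ converge to the same element $\cY_iF$ of $\Pas$. The operators $\cT_i$, $\cX_i$, $\cY_i$ define a representation of $\cH^+$ on $\Pas$.
\end{state}

The original proof \cite[\S6]{IW1} has five steps. The deformed operator is split into a part compatible with the inverse system and a correction defined on monomials. The correction is shown to converge by a computation with monomial symmetric functions. The limit is shown to be almost symmetric. A continuity theorem is proved in order to handle products. Finally, the commutators of the deformed operators are shown to tend to zero, by a case analysis. Ion and Wu later proved that $Y_i^{(n)}-\tY_i^{(n)}$ tends to zero \cite[Theorem A]{IW2}. This removes the last step and gives the shortest proof that we know of in the literature, but it still takes the existence of the limit and the continuity theorem from \cite{IW1}.

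We replace all five steps by an identity. For each $F\in\Pas$ there are $A,B\in\Pas$ such that
\begin{equation}\label{eq: intro}
Y_1^{(n)}\Pi_nF=\Pi_n(x_1A+t^nB)\qquad\text{for all large } n.
\end{equation}
The existence of the limit and its almost symmetry can be read off. The deformation changes only $B$. A word in the generators produces a polynomial in $t^n$, and constant terms multiply, so the finite rank relations pass to the limit. The proof of \eqref{eq: intro} uses only division by one variable and the relations of the affine Hecke algebra.

Ion and Wu apply their theorem to the double Dyck path algebra $\Atq$ of Carlsson and Mellit \cite{CM, Me}. Our argument gives these applications as well. Let $\cP(k)^+\subset\Pas$ be the subspace of functions symmetric in $x_{k+1},x_{k+2},\dots$, and let $\cP_\bullet=(\cP(k)^+)_{k\geq 0}$. The next two statements are Theorems B and C of \cite{IW1}, proved here as Theorems \ref{thm: quiver} and \ref{thm: isom}.

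\begin{state}\label{state: B}
The algebra $\Atq$ acts on $\cP_\bullet$, with the loops $T_i$, $y_i$, $z_i$ acting by $\cT_i$, $\cX_i$, $\cY_i$.
\end{state}

\begin{state}\label{state: C}
This representation is isomorphic to the defining representation $V_\bullet$ of $\Atq$.
\end{state}

Several of our ingredients have appeared before. Lemma \ref{lem: Omega} combines the arguments of \cite[Proposition 6.2, Lemma 6.27]{IW1}. The closest precedent for \eqref{eq: intro} is the evaluation of $\cY_1$ in \cite[Proposition 6.32]{IW1}, which is made after the limit has been constructed and serves only for the comparison with $\Atq$. The idea of deducing commutativity from the undeformed operators is from \cite{IW2}. Treating the rank as a parameter is familiar from the Dunkl operators at infinity of Sergeev and Veselov \cite{SV}; see \cite{NS} for Cherednik operators at infinity on functions with one distinguished variable. In \S\ref{sec: ddpa} we follow Bechtloff Weising \cite{BW}, who realized $d_+$ and $d_-$ in finite rank, on vectors divisible by $x_1\cdots x_k$, and checked their relations there. What we add is the exact dependence on $t^n$ over all of $\Pas$, and its use as the basis of the whole construction. The proofs below assume no result from these papers. The only outside input is the classical polynomial representation in finite rank (Proposition \ref{prop: finite}).

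\section{Notation}

\subsection{}
Let $\cP_n^+=\K[x_1,\dots,x_n]$, and let $\pi_n:\cP_n^+\to\cP_{n-1}^+$ set $x_n=0$. The graded inverse limit of these rings is $\cP_\infty^+$, with projections $\Pi_n:\cP_\infty^+\to\cP_n^+$. A sequence of homogeneous operators that commutes with the maps $\pi_n$ for large $n$ is called \emph{compatible}; it induces an operator on $\cP_\infty^+$. An example is the transposition $s_i$ of $x_i$ and $x_{i+1}$.

\subsection{}
Let $\Xb_k$ be the alphabet $x_{k+1}+x_{k+2}+\cdots$, and let $\Sym[\Xb_k]$ be its ring of symmetric functions over $\K$, freely generated by the power sums $p_r[\Xb_k]$. Set
$$
\cP(k)^+=\{F\in\cP_\infty^+\mid s_iF=F\text{ for } i>k\}=\cP_k^+\otimes\Sym[\Xb_k],\qquad \Pas=\bigcup_{k\geq 0}\cP(k)^+.
$$
Since $p_r[\Xb_{k-1}]=x_k^r+p_r[\Xb_k]$, the ring $\cP(k)^+$ is a polynomial ring in $x_k$ over $\cP(k-1)^+$. In particular,
\begin{equation}\label{eq: split}
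\cP(k)^+=\cP(k-1)^+\oplus x_k\cP(k)^+,\qquad k\geq 1.
\end{equation}

\subsection{}\label{sec: limit}
We use the notion of limit of \cite[Definition 6.18]{IW1}. Give $\K$ the $t$-adic topology. A sequence $f_n\in\cP_n^+$ \emph{converges} if, for all large $n$,
$$
f_n=\Pi_n(H+a_{1,n}G_1+\dots+a_{r,n}G_r),
$$
where $H\in\cP_\infty^+$, $G_j\in\Pas$, and each sequence $(a_{j,n})_n$ has a limit $a_j$ in $\K$. The \emph{limit} of $(f_n)$ is $H+\sum_j a_jG_j$. It is unique, because the coefficient of any fixed monomial in $f_n$ tends to the coefficient of that monomial in the limit.

\section{Preliminaries}

\subsection{}
On $\cP_n^+$, let $X_i$ be multiplication by $x_i$, and let
$$
T_if=s_if+(1-t)x_i\frac{f-s_if}{x_i-x_{i+1}}\quad (i<n),\qquad \rho_nf=f(x_2,\dots,x_n,qx_1).
$$
The operator $\rho_n$ is denoted by $\omega_n^{-1}$ in \cite{IW1}. We drop the rank from the notation when it is fixed. The Cherednik operators are
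$$
Y_1^{(n)}=t^n\rho_nT_{n-1}^{-1}\cdots T_1^{-1},\qquad Y_{i+1}^{(n)}=t^{-1}T_iY_i^{(n)}T_i.
$$
The following is Cherednik's polynomial representation; see \cite[\S3.7]{Ch}. The factor $t^n$ does not affect it, since the relations are homogeneous in the $Y_i$.

\begin{prop}\label{prop: finite}
The operators $T_i$ $(i<n)$ and $X_i$, $Y_i^{(n)}$ $(i\leq n)$ on $\cP_n^+$ satisfy all the relations \eqref{eq: rel} in which only these generators occur.
\end{prop}

\subsection{}
We collect some elementary identities. By the definition of $\rho$,
\begin{equation}\label{eq: rho}
\rho X_i=X_{i+1}\rho\ \ (i<n),\qquad \rho X_n=qX_1\rho,\qquad \rho T_i=T_{i+1}\rho\ \ (i<n-1),\qquad \rho^2T_{n-1}=T_1\rho^2.
\end{equation}
The braid relations and the relations $tT_i^{-1}X_i=X_{i+1}T_i$ give, for $\epsilon=\pm1$,
\begin{align}
(T_{n-1}^{\epsilon}\cdots T_k^{\epsilon})\,T_j&=T_{j-1}\,(T_{n-1}^{\epsilon}\cdots T_k^{\epsilon}),\qquad k<j<n,\label{eq: braid}\\
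t^{n-k}T_{n-1}^{-1}\cdots T_k^{-1}X_k&=X_nT_{n-1}\cdots T_k.\label{eq: push}
\end{align}

\begin{rmk}
The commutativity in Proposition \ref{prop: finite} is itself a short computation. Put $C=T_{n-1}^{-1}\cdots T_1^{-1}$. By \eqref{eq: braid}, the element $T_{n-2}^{-1}\cdots T_1^{-1}C$ equals both $T_{n-1}C^2$ and $C^2T_1$. By \eqref{eq: rho}, $Y_1T_1Y_1$ therefore equals both $t^{2n}T_1\rho^2C^2$ and $t^{2n}\rho^2C^2T_1$. So it commutes with $T_1$, which says that $Y_1Y_2=Y_2Y_1$.
\end{rmk}

The sequences $T_i$ and $X_i$ are compatible, and we denote the induced operators by $\cT_i$ and $\cX_i$. They preserve $\cP(k)^+$ for $i<k$ and for $i\leq k$, respectively. Since
$$
T_if-f=\frac{x_{i+1}-tx_i}{x_i-x_{i+1}}(f-s_if),
$$
the operators $T_i$ and $s_i$ have the same fixed vectors. Thus $\cP(k)^+$ is also the space fixed by all $\cT_j$, $j>k$.

\subsection{}
Let $\pr_1f=f-f|_{x_1=0}$. This sequence of operators is compatible, and the induced operator preserves $\cP(k)^+$ for $k\geq1$. The deformed Cherednik operators of \cite{IW1} are
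$$
\tY_1^{(n)}=\pr_1Y_1^{(n)},\qquad \tY_{i+1}^{(n)}=t^{-1}T_i\tY_i^{(n)}T_i.
$$

\section{The standard representation of the \texorpdfstring{$^+$}{+}stable limit DAHA}

\subsection{}
The operator $Y_1^{(n)}$ is built from the $T_j^{-1}$. The same word in the $T_j$ turns out to be compatible with the inverse system, and on each summand of \eqref{eq: split} one word can be traded for the other. We begin with the compatible word. For $n\geq k\geq 1$, let
$$
\Omega_k^{(n)}=\rho_nT_{n-1}\cdots T_k.
$$

\begin{lem}\label{lem: Omega}
For fixed $k$ the sequence $\Omega_k^{(n)}$ is compatible, and the induced operator $\Omega_k$ preserves $\cP(k)^+$.
\end{lem}

\begin{proof}
Let $n>k$ and $f\in\cP_n^+$. The map $\pi_n\rho_n$ evaluates a polynomial at $(x_2,\dots,x_{n-1},0,qx_1)$, so it kills the multiples of $x_{n-1}$. As $T_{n-1}f-s_{n-1}f$ is such a multiple,
$$
\pi_n\rho_nT_{n-1}f=f(x_2,\dots,x_{n-1},qx_1,0)=\rho_{n-1}\pi_nf.
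$$
Since $\pi_n$ commutes with $T_k,\dots,T_{n-2}$, we get $\pi_n\Omega_k^{(n)}=\Omega_k^{(n-1)}\pi_n$. By \eqref{eq: braid} and \eqref{eq: rho}, $\Omega_k^{(n)}$ commutes with $T_j$ for $k<j<n$. Hence $\Omega_k$ preserves $\cP(k)^+$.
\end{proof}

\subsection{}
The precise form of \eqref{eq: intro} is as follows.

\begin{prop}\label{prop: exact}
Let $k\geq1$ and $F\in\cP(k)^+$. Using \eqref{eq: split}, write
$$
\cT_{k-1}^{-1}\cdots\cT_1^{-1}F=F_0+x_kF_1,\qquad F_0\in\cP(k-1)^+,\quad F_1\in\cP(k)^+.
$$
Then, for all $n\geq k$,
\begin{align}
Y_1^{(n)}\Pi_nF&=\Pi_n\big(qt^kx_1\Omega_kF_1+t^n\,\Omega_kF_0\big),\label{eq: exact}\\
\tY_1^{(n)}\Pi_nF&=\Pi_n\big(qt^kx_1\Omega_kF_1+t^n\pr_1\Omega_kF_0\big).\label{eq: exact2}
\end{align}
\end{prop}

\begin{proof}
By definition,
$$
Y_1^{(n)}\Pi_nF=t^n\rho_nT_{n-1}^{-1}\cdots T_k^{-1}\big(\Pi_nF_0+x_k\Pi_nF_1\big).
$$
The polynomial $\Pi_nF_0$ is fixed by $T_k,\dots,T_{n-1}$, so in the first term each $T_j^{-1}$ may be replaced by $T_j$. That term is therefore $t^n\Omega_k^{(n)}\Pi_nF_0$. By \eqref{eq: push} and $\rho_nX_n=qX_1\rho_n$, the second term is $qt^kx_1\Omega_k^{(n)}\Pi_nF_1$. Lemma \ref{lem: Omega} now gives \eqref{eq: exact}. Applying $\pr_1$ gives \eqref{eq: exact2}.
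\end{proof}

\begin{ex}
For $k=1$ and $F=p_2[\Xb_1]$ we have $F_0=p_2[\Xb_0]$ and $F_1=-x_1$. Also $\Omega_1F_0=q^2x_1^2+p_2[\Xb_1]$ and $\Omega_1x_1=qx_1+(1-t)p_1[\Xb_1]$. Hence
$$
Y_1^{(n)}\Pi_nF=\Pi_n\Big(-q^2tx_1^2+qt(t-1)x_1p_1[\Xb_1]+t^n\big(q^2x_1^2+p_2[\Xb_1]\big)\Big).
$$
The deformation deletes the term $t^np_2[\Xb_1]$, in agreement with \cite[Example 6.13]{IW1}.
\end{ex}

\subsection{}
It remains to observe that formulas of this shape can be composed.

\begin{dfn}\label{def: regular}
A sequence of linear operators $A_n$ on $\cP_n^+$, defined for large $n$, is \emph{regular} if for every $F\in\Pas$ there are $G_0,\dots,G_r\in\Pas$ such that
\begin{equation}\label{eq: regular}
A_n\Pi_nF=\Pi_n(G_0+t^nG_1+\dots+t^{rn}G_r)\qquad\text{for all large } n.
\end{equation}
\end{dfn}

In this case $A_n\Pi_nF$ converges to $G_0$ in the sense of \S\ref{sec: limit}. So $G_0$ is determined by $F$, and $F\mapsto G_0$ is a linear operator on $\Pas$, which we denote by $\lim A_n$.

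\begin{lem}\label{lem: product}
Linear combinations and products of regular sequences are regular, and $\lim$ respects both operations.
\end{lem}

\begin{proof}
This is clear for linear combinations. If $B_n\Pi_nF=\sum_jt^{jn}\Pi_nG_j$ and $A_n\Pi_nG_j=\sum_lt^{ln}\Pi_nG_{j,l}$, then
$$
A_nB_n\Pi_nF=\sum_{j,l}t^{(j+l)n}\,\Pi_nG_{j,l}.
$$
The constant term is $G_{0,0}=(\lim A_n)(\lim B_n)F$.
\end{proof}

\subsection{}
Theorem \ref{state: A} now follows.

\begin{thm}\label{thm: main}
For each $i\geq1$ the sequences $Y_i^{(n)}$ and $\tY_i^{(n)}$ are regular and have the same limit $\cY_i$, which preserves $\cP(k)^+$ for $k\geq i$. The operators $\cT_i$, $\cX_i$, $\cY_i$ make $\Pas$ a module over $\cH^+$.
\end{thm}

\begin{proof}
The sequences $T_i$ and $X_i$ are regular, with $r=0$. By Proposition \ref{prop: exact} and Lemma \ref{lem: Omega}, the sequences $Y_1^{(n)}$ and $\tY_1^{(n)}$ are regular, with a common limit $\cY_1$ that preserves $\cP(k)^+$ for every $k\geq1$. Both families are generated from their first member by the same recursion, so Lemma \ref{lem: product} gives the first assertion for all $i$.

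Each relation in \eqref{eq: rel} involves finitely many generators. By Proposition \ref{prop: finite} it holds for the operators $T_i$, $X_i$, $Y_i^{(n)}$ once $n$ is large. By Lemma \ref{lem: product} it holds for their limits.
\end{proof}

\begin{rmk}
By \eqref{eq: push}, $Y_i^{(n)}X_i=qt\,T_{i-1}\cdots T_1X_1\Omega_i^{(n)}$, which is compatible. So on $x_i\Pas$ the operator $\cY_i$ is an ordinary inverse limit of Cherednik operators, as noted in \cite{IW1}.
\end{rmk}

\begin{rmk}
All the $G_j$ in \eqref{eq: regular} are determined by $F$, because a nonzero polynomial over $\K$ cannot vanish at infinitely many of the points $t^n$. Lemma \ref{lem: product} therefore remains true if $G_0$ is replaced by $\sum_ju^jG_j$, for any fixed $u\in\K$. This gives a family of representations of $\cH^+$ on $\Pas$ in which $Y_i$ depends affinely on $u$. The standard representation is the member $u=0$.
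\end{rmk}

\section{The double Dyck path algebra}\label{sec: ddpa}

\subsection{}
Consider the quiver with vertices $k\geq0$, arrows $d_+,d_+^*:k\to k+1$ and $d_-:k+1\to k$, and loops $T_1,\dots,T_{k-1}$ at $k$. As in \cite{IW1}, the parameters $q$ and $t$ of \cite{CM, Me} are interchanged.

\begin{dfn}
The algebra $\Atq$ is the quotient of the path algebra of this quiver over $\K$ by \eqref{eq: relT} and the following relations among paths starting at $k$:
\begin{subequations}\label{eq: A}
\begin{gather}
d_-^2T_{k-1}=d_-^2\quad(k\geq2),\qquad T_id_-=d_-T_i\quad(i\leq k-2),\label{eq: A1}\\
T_1d^2=d^2,\qquad dT_i=T_{i+1}d\qquad(d\in\{d_+,d_+^*\},\ i\leq k-1),\label{eq: A2}\\
d_-[d_+,d_-]T_{k-1}=t[d_+,d_-]d_-,\qquad td_-[d_+^*,d_-]=[d_+^*,d_-]d_-T_{k-1}\qquad(k\geq2),\label{eq: A3}\\
T_1[d_+,d_-]d_+=td_+[d_+,d_-],\qquad t[d_+^*,d_-]d_+^*=T_1d_+^*[d_+^*,d_-]\qquad(k\geq1),\label{eq: A4}\\
d_+z_i=z_{i+1}d_+,\quad d_+^*y_i=y_{i+1}d_+^*\quad(i\leq k),\qquad z_1d_+=-qt^{k+1}y_1d_+^*.\label{eq: A5}
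\end{gather}
\end{subequations}
Here the loops $y_i$, $z_i$ at a vertex $k\geq 1$ are given by $y_{i+1}=tT_i^{-1}y_iT_i^{-1}$, $z_{i+1}=t^{-1}T_iz_iT_i$, and
$$
y_1=\frac{t^{1-k}}{t-1}[d_+,d_-]T_{k-1}\cdots T_1,\qquad z_1=\frac{t^k}{1-t}[d_+^*,d_-]T_{k-1}^{-1}\cdots T_1^{-1}.
$$
\end{dfn}

\subsection{}
We use plethystic notation, with $h_a$ the complete symmetric functions and $\Exp=\sum_{a\geq 0}h_a$. The maps $\partial,\partial^*:\cP(k)^+\to\cP(k+1)^+$ of \cite{IW1} are
$$
\partial F=-\cT_1\cdots\cT_k(x_{k+1}F),\qquad \partial^*F=F(x_2,\dots,x_{k+1},qx_1,x_{k+2},\dots),
$$
and $\partial^-:\cP(k)^+\to\cP(k-1)^+$ is the $\cP(k-1)^+$-linear map that sends $x_k^a$ to $h_a[(1-t)\Xb_{k-1}]$. Their counterparts on $\cP_n^+$ are built from $\rho$ and the operators
$$
\eta_k=T_1\cdots T_{k-1}X_k=t^{k-1}X_1T_1^{-1}\cdots T_{k-1}^{-1},\qquad D_k=(1-t)\sum_{j=k}^nc_{k,j},
$$
where $c_{k,j}=t^{j-k}T_{j-1}^{-1}\cdots T_k^{-1}$ and $c_{k,k}=1$.

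Call a sequence \emph{regular from $\cP(k)^+$ to $\cP(l)^+$} if \eqref{eq: regular} holds for all $F\in\cP(k)^+$, with every $G_j$ in $\cP(l)^+$. Lemma \ref{lem: product} applies, with the same proof, to composable sequences of this kind.

\begin{lem}\label{lem: arrows}
The sequences $-\eta_{k+1}$ and $\rho$ are regular from $\cP(k)^+$ to $\cP(k+1)^+$, with limits $\partial$ and $\partial^*$. For $k\geq 1$, the sequence $D_k$ is regular from $\cP(k)^+$ to $\cP(k-1)^+$, with limit $\partial^-$.
\end{lem}

\begin{proof}
For $F\in\cP(k)^+$ and $n>k$ we have $-\eta_{k+1}\Pi_nF=\Pi_n\partial F$. Also $\rho\,\Pi_nF=\Pi_n\partial^*F$, by the symmetry of $\Pi_nF$ in its last $n-k$ arguments.

The operator $D_k$ commutes with multiplication by elements of $\Pi_n\cP(k-1)^+$, so it suffices to apply it to the powers of $x_k$. First, $D_k1=1-t^{n-k+1}$. Next, put
$$
\phi_j=\frac{1-tx_jz}{1-x_jz}=1+(1-t)\sum_{a\geq1}x_j^az^a.
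$$
The definition of $T_j$ gives $T_j\big(1/(1-x_jz)\big)=\phi_j/(1-x_{j+1}z)$. As $tT_j^{-1}X_j=X_{j+1}T_j$, it follows that $tT_j^{-1}(\phi_j-1)=\phi_j(\phi_{j+1}-1)$, and hence $c_{k,j}(\phi_k-1)=\phi_k\cdots\phi_{j-1}(\phi_j-1)$. The sum over $j$ telescopes to $\phi_k\cdots\phi_n-1$. Comparing coefficients of $z^a$ gives $D_kx_k^a=\Pi_nh_a[(1-t)\Xb_{k-1}]$ for $a\geq1$.
\end{proof}

\subsection{}
We can now check the relations of $\Atq$ in finite rank.

\begin{thm}\label{thm: quiver}
The maps $\cT_i$, $\partial$, $\partial^*$, $\partial^-$, assigned to $T_i$, $d_+$, $d_+^*$, $d_-$, define a representation of $\Atq$ on $\cP_\bullet$. In it, $y_i$ and $z_i$ act by $\cX_i$ and $\cY_i$.
\end{thm}

\begin{proof}
Let the arrows starting at $k$ act on $\cP_n^+$ by $d_+=-\eta_{k+1}$, $d_+^*=\rho$, $d_-=D_k$. By Lemmas \ref{lem: product} and \ref{lem: arrows}, it is enough to show, for large $n$, that $y_i=X_i$, that $z_i=Y_i$, and that the relations \eqref{eq: A} hold on polynomials symmetric in $x_{k+1},\dots,x_n$.

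Let $k\geq 1$. We have $\eta_{k+1}=t\eta_kT_k^{-1}$ and $D_k=(1-t)+tD_{k+1}T_k^{-1}$, and $D_{k+1}$ commutes with $\eta_k$. By \eqref{eq: rho}, $D_{k+1}\rho=\rho\,(D_k-(1-t)c_{k,n})$. So, at the vertex $k$,
\begin{equation}\label{eq: comm}
[d_+,d_-]=(t-1)\eta_k,\qquad [d_+^*,d_-]=(1-t)\rho\,c_{k,n}=(1-t)t^{-k}Y_1T_1\cdots T_{k-1}.
\end{equation}
Thus $y_1=X_1$ and $z_1=Y_1$, and hence $y_i=X_i$ and $z_i=Y_i$. We will also use
\begin{equation}\label{eq: eta}
\eta_{k+1}T_i=T_{i+1}\eta_{k+1}\quad(i<k),\qquad T_1\eta_{k+1}\eta_k=\eta_{k+1}\eta_kT_k.
\end{equation}
The first identity follows from the braid relations. For the second, write $\eta_{k+1}\eta_k=wX_kX_{k+1}$ with $w=(T_1\cdots T_k)(T_1\cdots T_{k-1})$. Then $T_1w=(T_1\cdots T_k)^2=wT_k$, and $T_k$ commutes with $X_kX_{k+1}$.

\emph{Relations \eqref{eq: A1}.} The second one is clear. For $k-1\leq i<j\leq n$, \eqref{eq: braid} gives $c_{k-1,j}\,c_{k,i+1}=c_{k-1,i}\,c_{k,j}\,tT_{k-1}^{-1}$. Pairing the terms of $D_{k-1}D_k$ accordingly,
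$$
D_{k-1}D_k=(1-t)^2\sum_{k-1\leq i<j\leq n}c_{k-1,i}\,c_{k,j}\,(1+tT_{k-1}^{-1}).
$$
By the quadratic relation, the last factor is unchanged when multiplied by $T_{k-1}$.

\emph{Relations \eqref{eq: A2}.} These follow from \eqref{eq: eta} and \eqref{eq: rho}, since $T_{k+1}$ and $T_{n-1}$ fix the polynomials under consideration.

\emph{Relations \eqref{eq: A3}.} Substitute \eqref{eq: comm}. As $\eta_kT_{k-1}=t\eta_{k-1}$, the two relations say that $D_k$ commutes with $\eta_{k-1}$ and with $Y_1T_1\cdots T_{k-2}$. This is true because $D_k$ involves only the $T_j$ with $j\geq k\geq2$.

\emph{Relations \eqref{eq: A4}.} By \eqref{eq: comm}, these read $T_1\eta_{k+1}^2=t\eta_{k+1}\eta_k$ and $t\rho\,c_{k+1,n}\,\rho=T_1\rho^2c_{k,n}$. The first follows from $\eta_{k+1}=t\eta_kT_k^{-1}$ and \eqref{eq: eta}. In the second, both sides equal $t\rho^2c_{k,n-1}$ by \eqref{eq: rho}.

\emph{Relations \eqref{eq: A5}.} By \eqref{eq: relXY}, $Y_2X_1=t^{-1}T_1X_2Y_1T_1=X_1T_1^{-1}Y_1T_1$. Since $Y_1$ commutes with $T_2,\dots,T_k$, this gives $Y_2\eta_{k+1}=\eta_{k+1}Y_1$, and \eqref{eq: eta} then gives $Y_{i+1}\eta_{k+1}=\eta_{k+1}Y_i$ for all $i\leq k$. The second relation is part of \eqref{eq: rho}. Finally, \eqref{eq: push} gives $Y_1\eta_{k+1}=qt^{k+1}X_1\rho\,T_{n-1}\cdots T_{k+1}$, and $T_{k+1},\dots,T_{n-1}$ fix our polynomials.
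\end{proof}

\subsection{}
Let $V_k=\K[y_1,\dots,y_k]\otimes\Sym[\Xb]$, where $\Xb$ is an auxiliary alphabet. The defining representation $V_\bullet=(V_k)_{k\geq0}$ is taken in the form given in \cite{Me}. The $T_i$ act by Demazure--Lusztig operators in the variables $y_i$, and for $F\in V_k$,
\begin{gather*}
d_+F=-T_1\cdots T_k\big(y_{k+1}F[\Xb+(t-1)y_{k+1}]\big),\qquad d_+^*F=\zeta\big(F[\Xb+(t-1)y_{k+1}]\big),\\
d_-F=\text{the constant term in $y_k$ of }\ F[\Xb-(t-1)y_k]\Exp[-y_k^{-1}\Xb].
\end{gather*}
Here $\zeta$ substitutes $(y_2,\dots,y_{k+1},qy_1)$ for $(y_1,\dots,y_{k+1})$. Following \cite{IW1}, let $\Phi_k:\cP(k)^+\to V_k$ be the algebra isomorphism that sends $x_i$ to $y_i$ for $i\leq k$, and $G[\Xb_k]$ to $G[\Xb/(t-1)]$.

\begin{thm}\label{thm: isom}
The maps $\Phi_k$ carry $\cT_i$, $\partial$, $\partial^*$, $\partial^-$ to $T_i$, $d_+$, $d_+^*$, $d_-$. Hence $\cP_\bullet$ and $V_\bullet$ are isomorphic representations of $\Atq$.
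\end{thm}

\begin{proof}
The claim for $\cT_i$ is clear. Since $\Xb_k=\Xb_{k+1}+x_{k+1}$, the inclusion $\cP(k)^+\subset\cP(k+1)^+$ corresponds to the map $F\mapsto F[\Xb+(t-1)y_{k+1}]$. This proves the claims for $\partial$ and $\partial^*$. It also shows that, for $G\in\cP(k-1)^+$,
$$
d_-\Phi_k(x_k^aG)=d_-\Big(y_k^a\,(\Phi_{k-1}G)[\Xb+(t-1)y_k]\Big)=h_a[-\Xb]\,\Phi_{k-1}G=\Phi_{k-1}\partial^-(x_k^aG).
$$
The elements $x_k^aG$ span $\cP(k)^+$.
\end{proof}

We did not assume that the operators on $V_\bullet$ satisfy the relations of $\Atq$. That result of Carlsson and Mellit is a consequence of Theorems \ref{thm: quiver} and \ref{thm: isom}.

\end{document}
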